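# TAILS FORCE POLIN'S LATTICES

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We determine which lattices a minimal set with nonempty tail forces into the congruence lattices of subpowers. They are exactly the members of the congruence variety of Polin's variety. For every $k$ we also determine which identities, imposed on the congruence lattices of the subalgebras of $\mathbf A^k$, prevent tails in $\mathbf A$.

## 1. INTRODUCTION

Tame congruence theory describes the body of a minimal set in detail, but has little to say about the tail. Fortunately, a tail leaves marks on congruence lattices. Kearnes and Kiss [8] proved that if a finite algebra $\mathbf A$ has a minimal set of type $\mathbf i$ with nonempty tail, then some subalgebra of $\mathbf A^2$ has a pentagon of type $\mathbf i$ in its congruence lattice. In this paper we find all the other lattices that a tail must produce.

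Polin [10] constructed a variety that is not congruence modular but satisfies a nontrivial congruence identity. Let $\mathcal P$ be the variety of lattices generated by its congruence lattices. Our main result, Theorem 3.6, is this. *If $\mathbf A$ has a minimal set of type $\mathbf i$ with nonempty tail, then every $\mathbf L\in\mathcal P$ embeds in the congruence lattice of a subalgebra of a power of $\mathbf A$. If $\mathbf L$ is finite, then the exponent is finite and depends only on $\mathbf L$, and every pentagon in the copy of $\mathbf L$ shrinks to a pentagon of type $\mathbf i$.* A three-element algebra shows that tails force no lattice outside $\mathcal P$.

We also settle what happens at each fixed exponent, as far as identities are concerned. For every $k$ we give a finite list of lattices such that an identity, assumed for the subalgebras of $\mathbf A^k$, prevents tails if and only if it fails in a lattice on the list (Theorem 2.4 and Corollary 2.7). The theorem of Kearnes and Kiss is the case $k=2$ of Theorem 2.4.

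Apart from [8], the closest earlier result is the theorem of Day and Freese [3] that every nonmodular congruence variety contains $\mathcal P$. It exhibits the members of $\mathcal P$ as *homomorphic images of sublattices* of congruence lattices. This yields embeddings of the projective members of $\mathcal P$, but not of the others. Our construction embeds all of them, and does so in every variety that is not congruence modular (Corollary 3.7). Embeddings of particular nonmodular lattices are discussed in [1], and embedding theorems for modular lattices appear in [1] and [5].

Several ingredients are borrowed. Everything we need to know about tails comes from Lemma 2.2 of [8], and the generating set in Theorem 2.4 is modeled on the one used there. Building congruence configurations in fibered powers goes back to [4] and [3]. The view of a pentagon as a family of equivalence relations is used in [2] and [9].

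Our reference for tame congruence theory is [7]. A *subpower* is a subalgebra of a power. As in [8], $\hat z$ is the diagonal tuple determined by an element $z$, and $\hat p$ is the polynomial $p$ acting coordinatewise. We keep this notation when some of the coordinates lie in a quotient of $\mathbf A$.

## 2. IDENTITIES AND TAILS

A *pentagon* $[c,a,b]$ in a lattice is given by elements with $a<b$, $c\vee a\ge b$ and $c\wedge b\le a$. In the congruence lattice of a finite algebra it has *type* $\mathbf i$ if $\langle a,b\rangle$ is a prime quotient of type $\mathbf i$. It *shrinks* to a pentagon of type $\mathbf i$ if the interval $[a,b]$ contains such a quotient.

We will often use Lemma 2.4 of [7]: if $e$ is an idempotent unary polynomial of $\mathbf Q$, $\kappa\in\operatorname{Con}(\mathbf Q)$, and $W$ is a class of $\kappa|_{e(Q)}$, then restriction is a lattice homomorphism from $[0_{\mathbf Q},\kappa]$ onto $\operatorname{Con}(\mathbf Q|_W)$.

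A *diagram* $\Delta$ consists of disjoint finite sets $\Sigma\neq\emptyset$ and $\Gamma$, and an equivalence relation $\approx_w$ on $\Sigma$ for each $w\subseteq\Gamma$. We require that $\approx_\emptyset$ have one class, and that $\approx_{w'}$ refine $\approx_w$ when $w\subseteq w'$. The *size* of $\Delta$ is $|\Sigma|+|\Gamma|$.

Let $\mathbf L(\Delta)$ consist of the pairs $a=(E,g)$, where $E\subseteq\Gamma$ and $g$ assigns to each $w\subseteq\Gamma$ a union $g_w$ of $\approx_w$-classes, subject to:

- (L1) if $w\subseteq w'$, then $g_w\subseteq g_{w'}$;
- (L2) if $\sigma\in\Sigma- g_w$, then $\tau\notin g_{w\cup E}$ for some $\tau\approx_w\sigma$.

Thus $g_w$ is the union of the $\approx_w$-classes contained in $g_{w\cup E}$. In particular, $a$ is determined by $E$ and the sets $g_w$ with $w\supseteq E$.

Under componentwise inclusion $\mathbf L(\Delta)$ is a lattice, and meets are componentwise intersections. The join of $(E,g)$ and $(E',g')$ is the element $(E\cup E',g'')$ with $g''_w=g_w\cup g'_w$ for all $w\supseteq E\cup E'$. Let $a_1$ be the element with $E=\emptyset$ and all $g_w=\Sigma$, and obtain $a_0$ from it by changing $g_\emptyset$ to $\emptyset$. We call $\langle a_0,a_1\rangle$ the *marked quotient*.

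If $\Gamma=\emptyset$, then $\mathbf L(\Delta)$ has two elements. If $|\Sigma|=|\Gamma|=1$, it is the pentagon, with its critical quotient marked. If $|\Sigma|=1$ and $|\Gamma|=n$, it contains the free distributive lattice on $n$ generators. For $n\ge3$ it therefore has a doubly reducible element, and is not projective.

We begin with the limit on what a tail can force. Let $\mathbf D=\langle\{0,1,t\};\vee,\neg,f,f'\rangle$. Here $\vee$ and $\neg$ are the Boolean operations on $\{0,1\}$, extended so as to return $t$ whenever an argument is $t$, and
$$f(0)=f(1)=t,\quad f(t)=0,\qquad f'(0)=f'(1)=0,\quad f'(t)=1.$$
This is an algebra of Polin's kind with one extra operation, and we analyze it much as Polin's algebras are analyzed in [3].

**Theorem 2.1.** *The algebra $\mathbf D$ has a minimal set with nonempty tail. If $\mathbf R\le\mathbf D^k$, then $\operatorname{Con}(\mathbf R)$ embeds in a product of lattices $\mathbf L(\Delta)$ with $\Delta$ of size at most $k$.*

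*Proof.* The partition $01|t$ is a congruence. The polynomials of $\mathbf D$ preserve the relation consisting of $(0,1,t)$, $(1,0,t)$ and all triples $(x,x,y)$. Hence a unary polynomial that separates $0$ and $1$ permutes them and fixes $t$. So $D$ is a minimal set with tail $\{t\}$.

The sets $\{j:u_j=t\}$, for $u\in R$, form a Boolean algebra of sets. Call its atoms *blocks*. For a set $w$ of blocks, let $R_w$ consist of the $u\in R$ that equal $t$ exactly on $\bigcup w$. Under $\vee$ and $\neg$ this is a Boolean algebra, whose zero we call $o_w$. Its atoms partition the coordinates outside $\bigcup w$ into the classes of an equivalence relation $\approx_w$.

Each class lies inside a block, since $f'(o_{\{c\}})\vee o_w\in R_w$ is the indicator of the block $c\notin w$. The polynomial $u\mapsto u\vee o_v$ maps $R_w$ into $R_{w\cup v}$, so $\approx_{w\cup v}$ refines $\approx_w$ where both are defined.

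Let $\psi\in\operatorname{Con}(\mathbf R)$. The elements $o_w$ form a Boolean algebra under $\vee$ and $f$, and they constitute the range of the idempotent polynomial $ff$. So there is a set $E=E(\psi)$ of blocks such that $o_v\mathrel\psi o_w$ if and only if $v\cup E=w\cup E$, and $\psi\mapsto E(\psi)$ is a lattice homomorphism. Moreover,
$$u=u\vee o_\emptyset\ \mathrel\psi\ u\vee o_v\qquad(u\in R,\ v\subseteq E).\tag{2.1}$$
On $R_w$ the congruence $\psi$ is agreement outside some union $C_w(\psi)$ of $\approx_w$-classes. By (2.1), $E(\psi)$ and the sets $C_w(\psi)$ determine $\psi$.

Fix a block $c$ and an $\approx_\emptyset$-class $\Sigma\subseteq c$, and let $\Gamma$ be the set of the other blocks. This defines a diagram $\Delta$ of size at most $k$. Put
$$h(\psi)=(E(\psi)-\{c\},\,g),\qquad g_w=C_w(\psi)\cap\Sigma .$$
An $\approx_w$-class lies in $C_w(\psi)$ exactly when its indicator in $R_w$ is $\psi$-related to $o_w$. Thus the maps $u\mapsto u\vee o_v$ give (L1), and (2.1) gives (L2). Clearly $h$ preserves meets.

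Consider a join $\psi\vee\psi'$. If $c\in E(\psi)$, then (2.1) shows that all $g_w$ equal $\Sigma$, both for $\psi$ and for $\psi\vee\psi'$, so $h$ preserves this join. The same holds if $c\in E(\psi')$. Otherwise let $E(\psi\vee\psi')\subseteq w\subseteq\Gamma$. The map $u\mapsto u\vee o_w$ moves any $\psi,\psi'$-chain between elements of $R_w$ into $R_w$. Hence $C_w(\psi\vee\psi')=C_w(\psi)\cup C_w(\psi')$, and again $h$ preserves the join.

The homomorphisms $h$, together with the homomorphism $E$ into a power of the two-element lattice, separate congruences. □

Now let $\mathbf A$ be finite, let $\alpha\prec\beta$ have type $\mathbf i$, and let $U=e(A)$ be an $\langle\alpha,\beta\rangle$-minimal set with nonempty tail, where $e$ is an idempotent polynomial. Factoring by $\alpha$ preserves the type and the presence of a tail. Also, a subalgebra of a product of $k$ quotients of $\mathbf A$ is a quotient of some $\mathbf S\le\mathbf A^k$, so its labeled congruence lattice is an upper interval in that of $\mathbf S$.

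We may therefore assume that $\alpha=0_{\mathbf A}$, and use $\bar{\mathbf A}=\mathbf A/\beta$ as a factor in our products. We write $\bar z$ for $z/\beta$. Fix a trace $N\subseteq U$, distinct elements $0,1\in N$, and an element $t$ of the tail.

**Lemma 2.2.** *Let $p$ be an $m$-ary polynomial of $\mathbf A$ with range in $U$, and suppose that $p(\mathbf z)\in N$ for some $\mathbf z\in\{0,t\}^m$. Then the restriction of $p$ to $\{0,1\}^m$ is independent of every variable $l$ with $z_l=t$.*

*Proof.* Lemma 2.2 of [8] says that a polynomial of $\mathbf A|_U$ that maps $(t,\dots,t)$ into the body takes equal values on $\beta$-related tuples from the body. Substitute arbitrary constants from $\{0,1\}$ for the variables with $z_l=0$. The resulting polynomial $q$ satisfies $q(t,\dots,t)\mathrel\beta p(\mathbf z)$, so $q(t,\dots,t)\in N$. Hence $q$ is constant on tuples from $N$. □

The next lemma will identify types for us, without any division into cases.

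**Lemma 2.3.** *Let $\Sigma\ne\emptyset$ and $\Gamma$ be finite, and let $\mathbf Q\le\mathbf A^\Sigma\times\bar{\mathbf A}^\Gamma$ contain the diagonal. Let $\kappa$ be the kernel of the natural map $\mathbf Q\to\bar{\mathbf A}^{\Sigma\cup\Gamma}$. Assume that the class of $\hat 0$ in $\kappa|_{\hat e(Q)}$ is $\hat N=\{\hat z:z\in N\}$. Then there is a largest congruence $\nu\le\kappa$ that is trivial on $\hat N$. The congruence $\nu^*=\nu\vee\operatorname{Cg}(\hat0,\hat1)$ covers $\nu$, and $\operatorname{typ}(\nu,\nu^*)=\mathbf i$.*

*Proof.* Polynomials of $\mathbf Q$ project to polynomials of $\mathbf A$, and polynomials of $\mathbf A$ lift to $\mathbf Q$. So $\mathbf Q|_{\hat N}$ is a copy of $\mathbf A|_N$, which is a simple minimal algebra of type $\mathbf i$. Restriction to $\hat N$ thus maps $[0_{\mathbf Q},\kappa]$ homomorphically onto the two-element lattice. This gives the existence of $\nu$, and shows that $\nu\prec\nu^*$.

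It remains to show that $\hat N$ is a $\langle\nu,\nu^*\rangle$-trace. Let $M$ be any such trace. The congruence generated by $M^2$ is below $\kappa$ but not below $\nu$. Hence some unary polynomial with range in $\hat e(Q)$ maps two elements of $M$ to distinct elements of $\hat N$. The image of $M$ lies in $\hat N$, and is again a trace by Theorem 2.8 of [7]. So we may assume that $M\subseteq\hat N$.

Since $\hat N$ lies in one $\nu^*$-class, an idempotent polynomial onto a minimal set having $M$ as a trace maps $\hat N$ onto $M$. A nonconstant unary polynomial of $\mathbf Q|_{\hat N}$ is a permutation, so $M=\hat N$. □

**Theorem 2.4.** *Suppose that the finite algebra $\mathbf A$ has a minimal set of type $\mathbf i$ with nonempty tail, and let $\Delta$ be a diagram of size $k$. Then there are $\mathbf S\le\mathbf A^k$, a sublattice $\mathbf K\le\operatorname{Con}(\mathbf S)$, and a homomorphism of $\mathbf K$ onto $\mathbf L(\Delta)$. Moreover, $\mathbf K$ contains a type $\mathbf i$ prime quotient of $\operatorname{Con}(\mathbf S)$ that is mapped onto the marked quotient.*

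*Proof.* Let $G$ be the set of pairs $(x,v)$ where $v\subseteq\Gamma$ and $x\in\{0,1\}^\Sigma$ is constant on $\approx_v$-classes. For $a=(E,g)$, define an equivalence relation $\varepsilon_a$ on $G$ by
$$(x,v)\mathrel{\varepsilon_a}(x',v')\iff v\cup E=v'\cup E\ \text{ and }\ x,x'\text{ agree outside }g_{v\cup E}.$$
The map $a\mapsto\varepsilon_a$ is injective and order preserving.

It also preserves joins. Indeed, let $b=(E',g')$. One $\varepsilon_a$-step and one $\varepsilon_b$-step lead from $(x,v)$ to $(x,w)$, where $w=v\cup E\cup E'$. Then $x$ can be altered on $g_w$ by an $\varepsilon_a$-step, and on $g'_w$ by an $\varepsilon_b$-step.

Regard $(x,v)$ as the element of $A^\Sigma\times\bar A^\Gamma$ that is $x$ on $\Sigma$, is $\bar t$ on $v$, and is $\bar0$ on $\Gamma-v$. Let $\mathbf Q$ be generated by $G$ and the diagonal. For $w\subseteq\Gamma$, let $\kappa_w$ be the congruence of $\mathbf Q$ relating tuples that are $\beta$-related on $\Sigma$ and equal on $\Gamma-w$. Let $W_w$ be the class of $\hat0$ in $\kappa_w|_{\hat e(Q)}$. It contains every $(x,v)\in G$ with $v\subseteq w$.

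**Claim 2.5.** (1) *If $u\in W_w$ and $\sigma\approx_w\tau$, then $u_\sigma=u_\tau$.*

(2) *If $a=(E,g)$ and $w\supseteq E$, then $\operatorname{Cg}(\varepsilon_a)$-related elements of $W_w$ agree on $\Sigma-g_w$.*

*Proof.* Any $u\in W_w$ can be written as $\hat p((x^1,v^1),\dots,(x^m,v^m))$, with arguments from $G$, for a polynomial $p$ of $\mathbf A$ with range in $U$. Consider any such expression. If $j\in v^l-w$, then Lemma 2.2, applied in coordinate $j$, shows that $p$ ignores its $l$-th variable on $\{0,1\}^m$. So the $\Sigma$-part of $u$ depends only on the $x^l$ with $v^l\subseteq w$. These are constant on $\approx_w$-classes, which proves (1).

For (2), note that $\operatorname{Cg}(\varepsilon_a)\le\kappa_E\le\kappa_w$. Hence $\hat e$ moves a Maltsev chain between elements of $W_w$ into $W_w$. A link of this chain consists of an element $u$ as above and the element obtained by replacing $(x^1,v^1)$ with an $\varepsilon_a$-related pair $(x',v')$. If $v^1\not\subseteq w$, the replacement does not affect the $\Sigma$-part. If $v^1\subseteq w$, then $x^1$ and $x'$ agree outside $g_{v^1\cup E}\subseteq g_w$. ∎

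For $a=(E,g)$, let $K_a$ be the set of $\psi\in\operatorname{Con}(\mathbf Q)$ such that $\varepsilon_a\subseteq\psi\le\kappa_E$ and, for every $w\supseteq E$, any two $\psi$-related elements of $W_w$ agree on $\Sigma-g_w$.

**Claim 2.6.** *The sets $K_a$ are nonempty and pairwise disjoint. If $\psi\in K_a$ and $\psi'\in K_b$, then $\psi\vee\psi'\in K_{a\vee b}$ and $\psi\wedge\psi'\in K_{a\wedge b}$.*

*Proof.* By Claim 2.5, $\operatorname{Cg}(\varepsilon_a)\in K_a$. Every $\psi\in K_a$ restricts to $\varepsilon_a$ on $G$, which gives disjointness. The assertion on joins holds because both $a\mapsto\varepsilon_a$ and restriction from $[0_{\mathbf Q},\kappa_w]$ to $W_w$ preserve joins.

For meets, only the condition on $W_w$ needs an argument. Let $a=(E,g)$ and $b=(E',g')$, let $u,u'\in W_w$ be related by $\psi\wedge\psi'$, and let $\sigma\notin g_w\cap g'_w$. Say $\sigma\notin g_w$. By (L2) there is $\tau\approx_w\sigma$ outside $g_{w\cup E}$. As $W_w\subseteq W_{w\cup E}$, we get $u_\tau=u'_\tau$. Claim 2.5(1) now gives $u_\sigma=u'_\sigma$. ∎

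Thus $K=\bigcup_aK_a$ is a sublattice, and sending $K_a$ to $a$ is a homomorphism onto $\mathbf L(\Delta)$.

By Claim 2.5(1), $W_\emptyset=\hat N$, so Lemma 2.3 applies. The set $K_{a_0}$ consists of the congruences below $\kappa_\emptyset$ that contain $\varepsilon_{a_0}$ and are trivial on $\hat N$. It is nonempty, so it contains $\nu$. Since $\varepsilon_{a_1}$ is generated by $\varepsilon_{a_0}$ and $(\hat0,\hat1)$, we also have $\nu^*\in K_{a_1}$. □

To recover the theorem of [8], take $|\Sigma|=|\Gamma|=1$, and let $\gamma\in K$ map to the element of the pentagon that is incomparable with $a_0$. The congruences $\nu\vee(\gamma\wedge\nu^*)$ and $\nu^*\wedge(\gamma\vee\nu)$ lie in $\{\nu,\nu^*\}$ and map to $a_0$ and $a_1$, respectively. Hence $[\gamma,\nu,\nu^*]$ is a pentagon of type $\mathbf i$.

**Corollary 2.7.** *For a lattice identity $\epsilon$ and an integer $k\ge1$, the following are equivalent.*

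1. *Whenever $\mathbf A$ is finite and $\operatorname{Con}(\mathbf S)$ satisfies $\epsilon$ for all $\mathbf S\le\mathbf A^k$, all minimal sets of $\mathbf A$ have empty tails.*
2. *$\epsilon$ fails in $\mathbf L(\Delta)$ for some diagram $\Delta$ of size at most $k$.*

*Proof.* Theorem 2.4 gives (2) ⟹ (1). If (2) fails, then $\mathbf D$ is a counterexample to (1), by Theorem 2.1. □

## 3. SUBLATTICES AND TAILS

We now want actual sublattices in place of homomorphic images of sublattices. The plan is to describe the members of $\mathcal P$ in terms of their ideals, and then to unfold this description into a tree of coordinates.

We count the empty set and the whole lattice as ideals, and indeed as prime ideals. An ideal $H$ is *semiprime* if $a\wedge b\in H$ and $a\wedge c\in H$ imply $a\wedge(b\vee c)\in H$. Rav [11] proved that the semiprime ideals of any lattice are exactly the intersections of prime ideals.

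A *layer* of $\mathbf L$ is a pair $(I,H)$ of ideals such that $I\subseteq H$ and $H$ is semiprime. Write
$$(I,H)\trianglelefteq(I',H')\iff H\subseteq H'\ \text{ and }\ I'\cap H\subseteq I.$$
A *layering* is a set $\Lambda$ of layers with the following property.

> (†) If $(I,H)\in\Lambda$ and $a\wedge b\in I$, then there is $(I',H')\in\Lambda$ such that $(I,H)\trianglelefteq(I',H')$ and $I'$ contains $a$ or $b$.

A union of layerings is a layering, so there is a largest one, $\Lambda(\mathbf L)$. Call $\mathbf L$ *layered* if, whenever $b\not\le a$, there is $(I,H)\in\Lambda(\mathbf L)$ with $a\in I$ and $b\notin I$.

**Lemma 3.1.** *The layered lattices form a variety. It contains $\mathcal P$, and it contains the congruence lattices of all algebras in the variety generated by $\mathbf D$.*

*Proof.* The inverse image of a layering under a homomorphism is a layering. Hence the class is closed under sublattices and products.

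Let $\varphi:\mathbf K\to\mathbf L$ be onto, with $\mathbf K$ layered. The layers of $\mathbf K$ form a closed subset of the compact space $2^K\times2^K$, and $\trianglelefteq$ is a closed relation. By compactness the closure of a layering is a layering, so $\Lambda(\mathbf K)$ is compact.

Call an ideal of $\mathbf K$ *saturated* if it is a union of $\ker\varphi$-classes. The saturation map $\mathfrak a\mapsto\varphi^{-1}\varphi(\mathfrak a)$ preserves finite intersections of ideals. Call an ideal *irreducible* if it is not the intersection of two strictly larger ideals. Let $H^\natural$ denote the least saturated semiprime ideal containing $H$.

**Claim 3.2.** *The pairs $(\varphi(I),\varphi(H^\natural))$, where $(I,H)\in\Lambda(\mathbf K)$ and $I$ is saturated and irreducible, form a layering of $\mathbf L$.*

*Proof.* These pairs are layers. Fix such an $(I,H)$, and let $a\wedge b\in I$. If $I=H^\natural$, then $I$ is an intersection of prime ideals, each containing $a$ or $b$. By irreducibility $I$ itself contains $a$ or $b$, and there is nothing more to prove. So assume that $I\ne H^\natural$.

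Consider pairs $(\mathfrak a,\mathfrak b)$ of ideals with $\mathfrak a\cap\mathfrak b\subseteq I$. By Zorn's Lemma each extends to a maximal such pair, and the members of a maximal pair are saturated.

Let $(\mathfrak a,\mathfrak b)$ be maximal. For $a'\in\mathfrak a$ and $b'\in\mathfrak b$, the layers witnessing (†) for $a'\wedge b'\in I$ form a nonempty closed set, and these sets are directed downward. So there is a single $(I',H')\trianglerighteq(I,H)$ in $\Lambda(\mathbf K)$ such that $I'$ contains $\mathfrak a$ or $\mathfrak b$. Suppose that it contains $\mathfrak a$.

Let $H_{\mathfrak a}$ be the intersection of the prime ideals containing $H\cup\mathfrak a$, and define $H_{\mathfrak b}$ similarly. Then $H=H_{\mathfrak a}\cap H_{\mathfrak b}$, so $(I'\cap H_{\mathfrak a})\cap H_{\mathfrak b}\subseteq I$. Maximality yields
$$\mathfrak a=I'\cap H_{\mathfrak a},\qquad\mathfrak b=H_{\mathfrak b}\supseteq H^\natural.\tag{3.1}$$
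Thus every maximal pair satisfies (3.1), possibly after its members are interchanged. It follows that for any two ideals,
$$\mathfrak a_1\cap\mathfrak a_2\subseteq I\implies\mathfrak a_1\cap H^\natural\subseteq I\ \text{ or }\ \mathfrak a_2\cap H^\natural\subseteq I.\tag{3.2}$$

Apply (3.2) to the principal ideals of $a$ and $b$. We find that one of these elements, say $a$, lies in an ideal $\mathfrak a$ that is maximal with $\mathfrak a\cap H^\natural\subseteq I$. This ideal is saturated. It is also irreducible: if $\mathfrak a=\mathfrak a_1\cap\mathfrak a_2$, apply (3.2) to $\mathfrak a_1$ and $\mathfrak a_2\cap H^\natural$.

Extend $(\mathfrak a,H^\natural)$ to a maximal pair. Its first member is still $\mathfrak a$. Since $I\neq H^\natural$, we have $\mathfrak a\not\supseteq H^\natural$. So (3.1) holds without interchange, and $\mathfrak a\ne H_{\mathfrak a}$. By irreducibility, $\mathfrak a=I'$. Now $(\varphi(I'),\varphi(H'^\natural))$ is the layer that (†) requires. ∎

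Suppose that $\varphi(b)\not\le\varphi(a)$. Let $F$ be the filter $\{c:\varphi(c)\ge\varphi(b)\}$, and let $\mathfrak a$ be maximal among the ideals that contain $a$ and miss $F$. Then $\mathfrak a$ is saturated and irreducible. Each element of $\mathfrak a$ is separated from each element of $F$ by a member of $\Lambda(\mathbf K)$. By compactness some $(I,H)\in\Lambda(\mathbf K)$ has $\mathfrak a\subseteq I$ and $I\cap F=\emptyset$, and then $I=\mathfrak a$. By Claim 3.2, $\mathbf L$ is layered. So the layered lattices form a variety.

Next we show that $\mathbf L(\Delta)$ is layered. Use the layers $(P_j,P_j)$, where $P_j=\{(E,g):j\notin E\}$ for $j\in\Gamma$, and the layers $(I_{w,\sigma},H_w)$, where
$$H_w=\{(E,g):E\subseteq w\},\qquad I_{w,\sigma}=\{(E,g)\in H_w:\sigma\notin g_w\}.$$
Each $P_j$ is prime, so $(P_j,P_j)$ is its own witness for (†). Suppose that $a\wedge b\in I_{w,\sigma}$. We may assume that $a=(E,g)$ with $\sigma\notin g_w$. For $\tau$ as in (L2) we have $a\in I_{w\cup E,\tau}$ and $(I_{w,\sigma},H_w)\trianglelefteq(I_{w\cup E,\tau},H_{w\cup E})$. So we have a layering.

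If $b=(E',g')\not\le a=(E,g)$, then either some $P_j$ contains $a$ and omits $b$, or there are $w$ and $\sigma\in g'_w-g_w$. In the latter case $I_{w\cup E,\tau}$, with $\tau$ as in (L2), contains $a$ and omits $b$. Hence $\mathbf L(\Delta)$ is layered.

The congruence variety of the variety generated by $\mathbf D$ is generated by the congruence lattices of its finitely generated free algebras. These algebras are finite subpowers of $\mathbf D$, so by Theorem 2.1 this congruence variety consists of layered lattices. It is nonmodular by Theorem 2.4. By the theorem of Day and Freese [3], it contains $\mathcal P$. □

Let $\mathbf X$ and $\mathbf Y$ be similar algebras. A *family* on $\mathbf X$ indexed by $\mathbf Y$ assigns to each $y\in Y$ a symmetric, transitive relation $\delta_y$ on $X$, in such a way that $\{(x,x',y):x\mathrel{\delta_y}x'\}$ is a subuniverse of $\mathbf X^2\times\mathbf Y$. Each $\delta_y$ is thus an equivalence relation on a subset of $X$. The family is *uneven* if there are $0,1\in X$ and $y^+,y^-\in Y$ such that $0$ and $1$ lie in one class of $\delta_{y^+}$, and in two different classes of $\delta_{y^-}$.

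**Lemma 3.3.** *Suppose that there is an uneven family on $\mathbf X$ indexed by $\mathbf Y$. Then every layered lattice $\mathbf L$ embeds in the congruence lattice of a subalgebra of a product of copies of $\mathbf X$ and $\mathbf Y$. The number of factors depends only on $\mathbf L$, and is finite if $\mathbf L$ is finite.*

*Proof.* Fix $(I,H)\in\Lambda(\mathbf L)$. Let $\mathcal T$ be the tree of all finite sequences
$$(I,H)=(I_0,H_0)\trianglelefteq(I_1,H_1)\trianglelefteq\dots\trianglelefteq(I_l,H_l)$$
in $\Lambda(\mathbf L)$ with $H_0\subsetneq\dots\subsetneq H_l$. The children of a node are its extensions by one term, and $r$ denotes the root. If $\mathbf L$ is finite, so is $\mathcal T$.

Write $(I_s,H_s)$ for the last term of the node $s$. Let $J_s$ be the set of prime ideals containing $H_s$, and put $J=J_r$. Each $J_s$ is nonempty, and these sets decrease as we move away from the root. The tree has two properties.

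- (T1) If $a\wedge b\in I_s$, then $a$ or $b$ lies in $I_s$, or in $I_{s'}$ for a child $s'$ of $s$.
- (T2) If $a\in H_s$, and $a\in I_{s'}$ for a descendant $s'$ of $s$, then $a\in I_s$.

The first is (†), because a witness with $H'=H_s$ has $I'\subseteq I_s$. The second follows by applying the definition of $\trianglelefteq$ along the path from $s'$ back to $s$.

For $\mathbf y=(y_*,(y_P)_{P\in J})\in Y\times Y^J$, put $\eta_P(\mathbf y)=\delta_{y_P}\cap\delta_{y_*}$ and
$$X_s(\mathbf y)=\{x\in X:(x,x)\in\eta_P(\mathbf y)\text{ for all }P\in J_s\}.$$
Let $(\sim_{s,\mathbf y})_{s\in\mathcal T}$ be the least system of equivalence relations on the sets $X_s(\mathbf y)$ such that $\sim_{s,\mathbf y}$ contains the restrictions to $X_s(\mathbf y)$ of

- $\eta_P(\mathbf y)$, for each $P\in J_s$, and
- $\sim_{s',\mathbf y}$, for each child $s'$ of $s$.

For each $s$, the assignment $\mathbf y\mapsto{\sim_{s,\mathbf y}}$ is a family. To see this, note that $\{(x,\mathbf y):x\in X_s(\mathbf y)\}$ is a subalgebra. Families of equivalence relations on the sets $X_s(\mathbf y)$ are just its congruences below the kernel of the second projection, so they are closed under joins. Our system is obtained from the families $\eta_P$ by countably many rounds of restricting and joining.

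The following facts are immediate from the definition.

- (F1) $X_s(\mathbf y)$ and $\sim_{s,\mathbf y}$ depend only on $y_*$ and the $y_P$ with $P\in J_s$.
- (F2) Replacing some of the $y_P$ by $y_*$ can only enlarge $X_s(\mathbf y)$ and $\sim_{s,\mathbf y}$.
- (F3) $\sim_{s,\mathbf y}$ is contained in the restriction of $\delta_{y_*}$ to $X_s(\mathbf y)$, with equality if $y_P=y_*$ for some $P\in J_s$.
- (F4) If $y_P=y^-$ for all $P\in J$, then $\sim_{s,\mathbf y}$ is contained in $\delta_{y^-}$.

Let $\mathbf B\le\mathbf X^{\mathcal T}\times\mathbf Y\times\mathbf Y^J$ consist of the $(\mathbf x,\mathbf y)$ such that
$$x_r\in X_r(\mathbf y),\qquad x_{s'}\sim_{s,\mathbf y}x_s\ \text{ whenever $s'$ is a child of $s$}.$$
For such an element, $x_s\in X_s(\mathbf y)$ for every $s$, and all the $x_s$ lie in one class of $\delta_{y_*}$.

For $a\in L$, let $\theta_a$ relate $(\mathbf x,\mathbf y)$ and $(\mathbf x',\mathbf y')$ in $B$ when

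1. $y_*=y'_*$ and $x_r\mathrel{\delta_{y_*}}x'_r$;
2. $y_P=y'_P$ for all $P\in J$ with $a\in P$; and
3. $x_s\sim_{s,\mathbf y}x'_s$ for all $s$ with $a\in I_s$.

If $a\in I_s$, then every member of $J_s$ contains $a$. So by (F1) the relation in the third condition is the same for $\mathbf y$ and $\mathbf y'$. It follows that $\theta_a$ is a congruence. Clearly $a\le b$ implies $\theta_a\le\theta_b$.

**Claim 3.4.** $\theta_a\wedge\theta_b=\theta_{a\wedge b}$.

*Proof.* Let $(\mathbf x,\mathbf y)$ and $(\mathbf x',\mathbf y')$ be related by both $\theta_a$ and $\theta_b$. The first two conditions for $\theta_{a\wedge b}$ hold, since the members of $J$ are prime.

Let $a\wedge b\in I_s$. By (F1), $\mathbf y$ and $\mathbf y'$ give the same set $X_s$ and the same relation $\sim_s$. If $a$ or $b$ is in $I_s$, then $x_s\sim_sx'_s$. Otherwise (T1) provides a child $s'$ with $x_{s'}\sim_{s',\mathbf y}x'_{s'}$. Both of these elements lie in $X_s$, by the definition of $B$. Therefore
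$$x_s\sim_sx_{s'}\sim_sx'_{s'}\sim_sx'_s.$$
This proves the third condition. ∎

**Claim 3.5.** $\theta_{a\vee b}=\theta_a\circ\theta_b\circ\theta_a\circ\theta_b\circ\theta_a$.

*Proof.* Only the inclusion from left to right needs proof. Let $(\mathbf x,\mathbf y)\mathrel{\theta_{a\vee b}}(\mathbf x',\mathbf y')$. In both elements replace $y_P$ by $y_*$, first for all $P$ omitting $a$, and then for all $P$ omitting $b$. By (F2) these are a $\theta_a$-step and a $\theta_b$-step inside $B$. We may thus assume that $\mathbf y=\mathbf y'$, and that $y_P=y_*$ whenever $a\vee b\notin P$. It suffices to show that the two elements are now related by $\theta_a\circ\theta_b$. We drop $\mathbf y$ from the notation.

Let $\mathcal T_a$ consist of the nodes $s$ with $a\in I_s$, together with all their ancestors. Define $\mathcal T_b$ similarly. We assert that
$$x_s\sim_sx'_s\qquad\text{for all }s\in\mathcal T_a\cap\mathcal T_b.\tag{3.3}$$
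If $a\vee b\in H_s$, then (T2) gives $a,b\in I_s$, so $a\vee b\in I_s$ and (3.3) holds. If $a\vee b\notin H_s$, then some $P\in J_s$ omits $a\vee b$, because $H_s$ is semiprime. Then $y_P=y_*$, and (3.3) follows from (F3).

Define $\mathbf x''$ by recursion from the root. Put $x''_s=x_s$ on $\mathcal T_a$, and $x''_s=x'_s$ on $\mathcal T_b-\mathcal T_a$. At any other node copy the value of $\mathbf x''$ at the parent, or use $x_r$ if the node is the root. Then $x''_s\in X_s$ for every $s$. By (3.3), $x''_s\sim_sx'_s$ for every $s\in\mathcal T_b$.

Let $s'$ be a child of $s$.

- If $s'\in\mathcal T_a$, then $x''_{s'}=x_{s'}\sim_sx_s=x''_s$.
- If $s'\in\mathcal T_b-\mathcal T_a$, then $x''_{s'}=x'_{s'}\sim_sx'_s\sim_sx''_s$.
- Otherwise $x''_{s'}=x''_s$.

So $(\mathbf x'',\mathbf y)\in B$, and $(\mathbf x,\mathbf y)\mathrel{\theta_a}(\mathbf x'',\mathbf y)\mathrel{\theta_b}(\mathbf x',\mathbf y)$. ∎

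Thus $a\mapsto\theta_a$ is a lattice homomorphism. For $j=0,1$, let $u_j\in B$ have all $x_s=j$, all $y_P=y^-$, and $y_*=y^+$. Suppose that $a\in I$ and $b\notin I$. If $b\in H$, then no $I_s$ contains $b$, by (T2). Together with (F4) this gives
$$(u_0,u_1)\in\theta_b-\theta_a.\tag{3.4}$$
If $b\notin H$, choose $P\in J$ omitting $b$. Changing $y_P$ to $y^+$ in $u_0$ is then a $\theta_b$-step that is not a $\theta_a$-step. In either case $\theta_b\not\le\theta_a$.

Finally, let $\mathbf S$ be the product of the algebras $\mathbf B$ over all $(I,H)\in\Lambda(\mathbf L)$, and let $\Theta_a$ be the product of the congruences $\theta_a$. The equations in Claims 3.4 and 3.5 pass to arbitrary products, so $a\mapsto\Theta_a$ is a lattice homomorphism. It is injective because $\mathbf L$ is layered. □

**Theorem 3.6.** *Suppose that the finite algebra $\mathbf A$ has a minimal set of type $\mathbf i$ with nonempty tail, and let $\mathbf L\in\mathcal P$. Then $\mathbf L$ embeds in the congruence lattice of a subpower of $\mathbf A$. If $\mathbf L$ is finite, the exponent can be taken to be finite and to depend only on $\mathbf L$, and the embedding can be chosen so that every pentagon of $\mathbf L$ shrinks to a pentagon of type $\mathbf i$.*

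*Proof.* We return to the notation fixed before Lemma 2.2. For $|\Sigma|=|\Gamma|=1$, the proof of Theorem 2.4 gives a subalgebra of $\mathbf A\times\bar{\mathbf A}$ and a congruence $\nu_1\in K_{a_0}$ on it. Define a family on $\mathbf A$, indexed by $\bar{\mathbf A}$, by
$$x\mathrel{\delta_y}x'\iff(x,y)\mathrel{\nu_1}(x',y).$$
Then $\delta_y\subseteq\beta$, and $z\mathrel{\delta_{\bar z}}z$ for all $z\in A$. Also $0\mathrel{\delta_{\bar t}}1$, while $\delta_{\bar0}$ restricts to equality on $N$. So the family is uneven, with $y^+=\bar t$ and $y^-=\bar0$.

Lemmas 3.1 and 3.3 give an embedding $a\mapsto\Theta_a$ of $\mathbf L$ into $\operatorname{Con}(\mathbf S)$, where $\mathbf S$ is a quotient of a subpower of $\mathbf A$ with the required exponent. Only the assertion about types remains.

Let $\mathbf L$ be finite and let $[c,a,b]$ be a pentagon in $\mathbf L$. Choose $(I,H)\in\Lambda(\mathbf L)$ with $a\in I$ and $b\notin I$. Both $b\wedge a$ and $b\wedge c$ lie in $H$, so $b=b\wedge(a\vee c)\in H$. Hence (3.4) holds in the corresponding factor $\mathbf B$ of $\mathbf S$.

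Let $\pi:\mathbf S\to\mathbf A\times\bar{\mathbf A}^J$ read off the coordinates $x_r$ and $(y_P)_{P\in J}$ of this factor, and put $\mathbf Q=\pi(\mathbf S)$. Since $z\mathrel{\delta_{\bar z}}z$, the algebra $\mathbf Q$ contains the diagonal. It has only one coordinate in $\mathbf A$, so the remaining hypothesis of Lemma 2.3 holds automatically. Let $\kappa$ and $\nu\prec\nu^*$ be as in that lemma. The inverse images $\mu=\pi^{-1}(\nu)$ and $\mu^*=\pi^{-1}(\nu^*)$ form a prime quotient of type $\mathbf i$ in $\operatorname{Con}(\mathbf S)$.

We show that $\Theta_a\le\mu$. The relation $\pi(\Theta_a)$ is a tolerance of $\mathbf Q$. It lies in $\kappa$, since every member of $J$ contains $a$ and $\delta_y\subseteq\beta$. It is trivial on $\hat N$ by (F4), since $a\in I_r$ and $\delta_{\bar0}$ is equality on $N$. A $\pi(\Theta_a)$-chain between elements of $\hat N$ is moved into $\hat N$ by $\hat e$. So the congruence generated by $\pi(\Theta_a)$ is also trivial on $\hat N$, and therefore lies below $\nu$.

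On the other hand, (3.4) shows that $\pi(\Theta_b)$ contains $(\hat0,\hat1)\in\nu^*-\nu$. Consequently
$$\Theta_a\le\Theta_b\wedge\mu<\Theta_b\wedge\mu^*\le\Theta_b.$$
Choose $\xi$ with $\Theta_b\wedge\mu\prec\xi\le\Theta_b\wedge\mu^*$. Then $\xi\wedge\mu=\Theta_b\wedge\mu$ and $\xi\vee\mu=\mu^*$. Perspective prime quotients have the same type, by Lemma 6.2 of [7]. So $\langle\Theta_b\wedge\mu,\xi\rangle$ is a prime quotient of type $\mathbf i$ in $[\Theta_a,\Theta_b]$. □

Lemma 3.3 makes no use of the finiteness of $\mathbf X$ and $\mathbf Y$, so it applies outside tame congruence theory. The next corollary shows that Theorem 3.6 is best possible, and removes homomorphic images from the theorem of Day and Freese.

**Corollary 3.7.** *The following are equivalent for a lattice $\mathbf L$.*

1. *$\mathbf L\in\mathcal P$.*
2. *$\mathbf L$ is layered.*
3. *Every finite algebra having a minimal set with nonempty tail has a subpower whose congruence lattice contains a copy of $\mathbf L$.*
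4. *Every variety that is not congruence modular has a member whose congruence lattice contains a copy of $\mathbf L$.*

*In particular, the lattices embeddable in congruence lattices of algebras in Polin's variety form a variety.*

*Proof.* Theorem 3.6 gives (1) ⟹ (3). For (3) ⟹ (2), apply (3) to $\mathbf D$ and use Lemma 3.1. For (4) ⟹ (1), apply (4) to Polin's variety.

For (2) ⟹ (4), let $\mathcal V$ fail to be congruence modular. By Gumm [6], the Shifting Lemma fails in some $\mathbf C\in\mathcal V$. That is, there are congruences with $\gamma\wedge\theta\le\delta$, and elements with
$$(p,p'),(q,q')\in\gamma,\qquad(p,q)\in\theta\wedge\delta,\qquad(p',q')\in\theta-\delta.$$
Put $\mathbf X=\mathbf C/\gamma$ and $\mathbf Y=\mathbf C/\theta$, and let
$$\delta_y=\{(u/\gamma,v/\gamma):u,v\in y,\ u\mathrel\delta v\}.$$
These relations are transitive because $\gamma\wedge\theta\le\delta$, so they form a family. It is uneven, with $0=p/\gamma$, $1=q/\gamma$, $y^+=p/\theta$ and $y^-=p'/\theta$. Now apply Lemma 3.3. □

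A variety *omits* $\mathbf L$ if none of its congruence lattices has a sublattice isomorphic to $\mathbf L$. By Dedekind's theorem, congruence modularity is the same as omitting the pentagon. We can now name every lattice that could take the pentagon's place.

**Corollary 3.8.** *The varieties omitting $\mathbf L$ are exactly the congruence modular varieties if and only if $\mathbf L$ is a nonmodular member of $\mathcal P$.*

*Proof.* Corollary 3.7 gives sufficiency, and also the necessity of $\mathbf L\in\mathcal P$. The lattice $\mathbf M_3$ has no proper nonempty prime ideal. In a layering of it, a layer with $I\neq\emptyset$ thus has $H=M_3$, and then (†) makes $I$ prime. So $\mathbf M_3$ is not layered, and the modular members of $\mathcal P$ are distributive. The variety of Boolean algebras omits no distributive lattice, so $\mathbf L$ must be nonmodular. □

Theorem 2.1 of [8] states that if a pentagon has type $\mathbf i\ne\mathbf 1$, then the minimal sets of its critical quotient have nonempty tails. Combining this with Theorem 3.6 gives a labeled counterpart of the last corollary.

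**Corollary 3.9.** *Let $\mathcal V$ be locally finite, let $\mathbf i\neq\mathbf 1$, and let $\mathbf L$ be any finite nonmodular member of $\mathcal P$. The type $\mathbf i$ minimal sets of the finite members of $\mathcal V$ all have empty tails if and only if no finite member of $\mathcal V$ has in its congruence lattice a copy of $\mathbf L$ all of whose pentagons shrink to pentagons of type $\mathbf i$.*
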